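\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xspace,tcolorbox}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LC}{\textsc{Line Clustering}\xspace}
\newcommand{\Clique}{\textsc{Clique}\xspace}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem 1}

\title{A Short Hardness Proof for Line Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \LC, a set $S$ of points in the plane is to be approximated by $k$ lines in the least-squares sense. Bentert et al.\ (STACS 2026) proved that the problem is W[1]-hard parameterized by $k$ and that the Exponential Time Hypothesis excludes running time $|S|^{o(k)}$. We give a short proof of both statements by a direct reduction from \Clique. The reduction needs no heavily duplicated points and no auxiliary lines, and its coordinates are polynomially bounded integers. Its analysis rests on the expansion of a sum of squares around the mean.
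\end{abstract}

\section{Introduction}

Deciding whether $k$ lines can cover a given planar point set is the \textsc{Line Cover} problem. It is NP-hard~\cite{MT82}, but fixed-parameter tractable in $k$~\cite{LM05}. This paper concerns its least-squares version, where a point may be missed at the price of its squared distance to the nearest line.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\LC\\
\textbf{Input:} A finite set $S\subseteq\R^2$ and integers $k$ and $B$.\\
\textbf{Question:} Is there a union $H$ of $k$ lines with $\sum_{p\in S}\dist(p,H)^2\le B$?
\end{tcolorbox}

The main theorem of Bentert, Fomin, Golovach, Saha, Seetharaman, Simonov, and Upasana~\cite[Theorem~1]{BFG} states that this version is intractable in $k$.

\subparagraph{Our contribution.}
We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
\LC is W[1]-hard parameterized by $k$. Unless the ETH fails, it has no algorithm with running time $f(k)\,|S|^{o(k)}$ for any computable $f$. Both statements hold for sets of distinct points whose coordinates, like $B$, are integers of absolute value $|S|^{\Oh(1)}$.
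\end{theorem}

The proof in~\cite{BFG} starts from multicolored independent sets in regular $n$-vertex graphs. Each chosen vertex is represented by a vertical and a horizontal line, and both have to be held near a discrete set of candidate positions. This takes four auxiliary lines, points of multiplicities about $n^{10}$, $n^{30}$, and $n^{90}$, an exchange argument, and an estimate of what can be gained by leaving a candidate position slightly.

We avoid all of these, because we never force a line onto a candidate position. A vertical line relieves the horizontal lines of one column of points. We arrange that if this is the column of vertex $u$, then the points left to the corresponding horizontal line have \emph{mean height} $u$. The least-squares objective then charges that line a multiple of $(y-u)^2$ for running at height $y$. So the two lines are tied together by an identity, and the lower bound on the cost holds for all real positions at once. For cliques of size $\ell$, the instance has $2\ell$ lines and $\Oh(\ell^2n^2)$ points.

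\subparagraph{Related Work.}
Several ingredients come from~\cite{BFG}: the grid layout, the encoding of adjacency by a unit horizontal displacement, the balancing of costs that depend on a single vertex, the use of distant points to control directions, and the perturbation that separates coinciding points. Earlier, Giannopoulos, Knauer, Rote, and Werner~\cite{GKRW} proved that stabbing unit squares with $k$ lines is W[1]-hard. They reduce from \Clique using a grid of adjacency gadgets with special gadgets on the diagonal, and they force lines into strips by the pigeonhole principle. Our guard points are a version of their forcing gadget. Coupling two lines through a mean is the step that neither reduction uses. Kundu, Saha, Saurabh, and Upasana~\cite{KSSU} show that covering a prescribed number of points by $k$ lines is also W[1]-hard. The only external result our proof relies on is the hardness of \Clique.

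\section{Preliminaries}

We write $[\ell]=\{1,\dots,\ell\}$ and call the second coordinate of a point its \emph{height}. The \emph{cost} of a family of lines with union $H$ is $\sum_{p\in S}\dist(p,H)^2$, where $\dist$ is the Euclidean distance. If $b_1,\dots,b_r\in\R$ have mean $\mu$, then for every $y\in\R$,
\begin{equation}\label{eq:mean}
\sum_{s=1}^r (b_s-y)^2=r(y-\mu)^2+\sum_{s=1}^r b_s^2-r\mu^2 .
\end{equation}

\medskip\noindent\textbf{Complexity.}
We use the standard notions of parameterized complexity~\cite{Cygan}. The Exponential Time Hypothesis (ETH)~\cite{IPZ} asserts that, for some $\delta>0$, \textsc{3-Sat} on $n$ variables has no $\Oh(2^{\delta n})$-time algorithm. \Clique asks whether a simple graph on $n$ vertices has $\ell$ pairwise adjacent vertices.

\begin{proposition}[\cite{DF95,CHKX}]\label{prop:clique}
\Clique is W[1]-hard parameterized by $\ell$. Unless the ETH fails, it has no algorithm with running time $f(\ell)\,n^{o(\ell)}$ for any computable $f$.
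\end{proposition}

\section{W[1]-hardness of fitting lines in the plane}

This section contains the whole proof.

\begin{restated}
\LC is W[1]-hard parameterized by $k$. Unless the ETH fails, it has no algorithm with running time $f(k)\,|S|^{o(k)}$ for any computable $f$. Both statements hold for sets of distinct points whose coordinates, like $B$, are integers of absolute value $|S|^{\Oh(1)}$.
\end{restated}

Let $(G,\ell)$ be an instance of \Clique, where $G=(V,E)$ has $n$ vertices. We may assume that $2\le\ell\le n$ and $E\ne\emptyset$. Consider an $\ell\times\ell$ array of finite multisets $P_{ij}$ of points in $\R^2$, called \emph{cells}. If each cell $P_{ij}$ is served only by a vertical line at position $x_i$ and a horizontal line at height $y_j$, then the total cost is
\[
\Phi(x,y)=\sum_{i,j\in[\ell]}\ \sum_{(a,b)\in P_{ij}}\min\{(a-x_i)^2,(b-y_j)^2\}.
\]
The graph is encoded by the following gap reduction.

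\begin{lemma}\label{lem:gap}
In polynomial time one can compute positive integers $B,R\le n^{\Oh(1)}$ and cells $P_{ij}$ in $[-R,R]^2$, with $2\ell^2n^2+2\ell n$ points in total, such that the following holds.
\begin{itemize}
\item If $G$ has a clique of size $\ell$, then $\Phi(x,y)=B-1$ for some $x,y\in[-R,R]^\ell$.
\item Otherwise, $\Phi(x,y)\ge B+1$ for all $x,y\in\R^\ell$.
\end{itemize}
Every point is given in the form $(a,s\pm\sqrt t)$ with integers $a$, $s$, and $t\ge0$.
\end{lemma}

We first deduce the theorem and then construct the cells.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We place the cells far apart and add $k+1$ collinear guard points for each intended line. A group of guards is long, which fixes the direction of its line. Its distance from the cells is much greater than its length, so the line can pivot about the group at almost no cost.

\medskip\noindent\emph{Construction.}
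Take the cells, $B$, and $R$ from Lemma~\ref{lem:gap}, and set
\[
k=2\ell,\qquad m=k(k+1)+\sum_{i,j}|P_{ij}|,\qquad M=10mkRB,\qquad D=M^3,\qquad L=M^6 .
\]
The set $S$ consists of the following $m$ distinct points.
\begin{itemize}
\item The \emph{guards} are $(iD,tL)$ and $(tL,iD)$ for $i\in[\ell]$ and $t\in\{M,\dots,M+k\}$.
\item Each $(a,b)\in P_{ij}$ gives a \emph{cell point} $(iD+a,jD+b)$. We raise the cell points one by one, each by at most $1/M$, so that their heights become distinct multiples of $1/(mM)$. This is possible because each point has at least $m$ such heights to choose from.
\end{itemize}
Let $\varepsilon=kR/M$. Then $3/M\le\varepsilon$, and
\begin{equation}\label{eq:error}
\sqrt m\,\varepsilon\le\frac1{10B}<\sqrt{B+1}-\sqrt B<\sqrt B-\sqrt{B-1}.
\end{equation}

A \emph{frame with offsets $(x,y)$} is a family of $k$ lines with equations
\[
X=iD+x_i+\sigma_iY\qquad\text{and}\qquad Y=iD+y_i+\tau_iX\qquad(i\in[\ell]),
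\]
where $|x_i|,|y_i|\le M^2$ and $|\sigma_i|,|\tau_i|\le M^{-5}$. If $H$ is the union of a frame and $p$ is the cell point of $(a,b)\in P_{ij}$, then
\begin{equation}\label{eq:frame}
\bigl|\dist(p,H)-\min\{|a-x_i|,|b-y_j|\}\bigr|\le\varepsilon .
\end{equation}
To see this, let $(X,Y)=(iD+a,jD+b)$, and for $r\in[\ell]$ let $z_r=X-rD-x_r$. The distance from $(X,Y)$ to the $r$th near-vertical line is $|z_r-\sigma_rY|/\sqrt{1+\sigma_r^2}$. As $|Y|,|z_r|\le M^4$, this differs from $|z_r|$ by at most $|\sigma_rY|+\sigma_r^2|z_r|\le2/M$. Moreover, $\min_r|z_r|=|a-x_i|$, since $|a-x_r|\le2M^2\le D/2$ for all $r$. The near-horizontal lines are symmetric, and raising the point adds an error of at most $1/M$.

\medskip\noindent\emph{Correctness.}
Suppose that $G$ has a clique of size $\ell$, and take $x,y\in[-R,R]^\ell$ with $\Phi(x,y)=B-1$. Use the frame with these offsets and with $\sigma_i=-x_i/(ML)$ and $\tau_i=-y_i/(ML)$. The guard $(iD,tL)$ is within distance $|x_i+\sigma_itL|=|x_i|(t-M)/M\le\varepsilon$ of the frame, and symmetrically so is $(tL,iD)$. By~\eqref{eq:frame} and the triangle inequality in $\R^m$, the square root of the cost is at most $\sqrt{B-1}+\sqrt m\,\varepsilon$. This is less than $\sqrt B$ by~\eqref{eq:error}.

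Conversely, suppose that some $k$ lines have cost at most $B$. Then every point is within distance $\sqrt B\le B$ of one of them. Fix $i\in[\ell]$. Two of the $k+1$ guards $(iD,tL)$ are within distance $B$ of the same line $\alpha X+\beta Y=\gamma$, where $\alpha^2+\beta^2=1$. Hence $|\beta|L\le2B$, and so $|\alpha|\ge1/2$. The line can therefore be written as $X=iD+x_i+\sigma_iY$ with $|\sigma_i|\le4B/L\le M^{-5}$. Either of the two guards gives $|x_i+\sigma_itL|\le2B$, so
\[
|x_i|\le2B+4B(M+k)\le M^2 .
\]
In the same way, the guards $(tL,iD)$ yield a near-horizontal line. The $2\ell$ lines obtained form a frame. They are distinct because $D>2M^2$, so they are all the lines of the solution. Now~\eqref{eq:frame}, the triangle inequality, and~\eqref{eq:error} give
$\sqrt{\Phi(x,y)}\le\sqrt B+\sqrt m\,\varepsilon<\sqrt{B+1}$.
By Lemma~\ref{lem:gap}, $G$ has a clique of size $\ell$.

Finally, multiply all coordinates by $mM$ and the budget by $(mM)^2$. This gives an equivalent instance in which all numbers are integers bounded by $n^{\Oh(1)}$. The reduction takes polynomial time, $k=2\ell$, and $n\le|S|=\Oh(n^4)$. Both claims thus follow from Proposition~\ref{prop:clique}.
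\end{proof}

It remains to build the cells. Every cell holds a copy of the adjacency matrix of $G$, with columns so far apart that a vertical line can serve only one of them. Each diagonal cell has two further points per column. Their midpoint steers the horizontal line, and their distance cancels all costs that depend on a single vertex.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Identify $V$ with the set of integers $\{4t-2n-2: t\in[n]\}$. Thus the vertices sum to zero, any two differ by at least $4$, and all have absolute value less than $2n$. Let $e_{uv}=1$ if $uv\in E$, and $e_{uv}=0$ otherwise; in particular, $e_{uu}=0$.

\medskip\noindent\emph{Construction.}
Set
\[
N=(n-1)(\ell n+1),\quad C=5nN,\quad R=2nC,\quad
h_u=\sqrt{N(N+1)(4n^2-u^2)+\ell\deg(u)} .
\]
The cell $P_{ij}$ has one \emph{column} for each $u\in V$, consisting of
\begin{itemize}
\item the \emph{adjacency pair} $(Cu\pm e_{uv},\,v)$ for every $v\in V$ (a double point if $e_{uv}=0$), and
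\item if $i=j$, the \emph{steering pair} $(Cu,\,-Nu\pm h_u)$.
\end{itemize}
Since $h_u\le3nN$, all heights have absolute value at most $C-1$, and all points lie in $[-R,R]^2$. The budget $B$ is fixed below.

Consider any $x,y\in\R^\ell$. Replacing $y_j$ by the nearest number in $[-C,C]$ does not increase $\Phi$, so we assume $|y_j|\le C$ throughout. For each $i$, choose $u_i\in V$ minimizing $|x_i-Cu_i|$, and call column $u_i$ of each cell $P_{ij}$ \emph{selected}.

\medskip\noindent\emph{Unselected columns.}
A point $(a,b)$ in an unselected column of $P_{ij}$ has $|a-x_i|\ge2C-1\ge|b-y_j|$, so it contributes $(b-y_j)^2$ to $\Phi$. Fix $j$. The unselected columns of $P_{1j},\dots,P_{\ell j}$ contain $2\ell n(n-1)+2(n-1)=2N$ points. In each column, the heights of the adjacency pairs sum to zero. The heights of the unselected steering pairs sum to $-2N\sum_{u\ne u_j}u=2Nu_j$. Hence \emph{these $2N$ points have mean height $u_j$}. Their squared heights sum to $A-2(N^2u_j^2+h_{u_j}^2)$, where
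\[
A=2\ell(n-1)\sum_{v\in V}v^2+2\sum_{u\in V}(N^2u^2+h_u^2).
\]
By~\eqref{eq:mean} and the definition of $h_u$, they contribute exactly
\begin{equation}\label{eq:unselected}
2N(y_j-u_j)^2+A-2\bigl(N(N+1)u_j^2+h_{u_j}^2\bigr)
=2N(y_j-u_j)^2+c-2\ell\deg(u_j),
\end{equation}
where the integer $c=A-8n^2N(N+1)$ does not depend on $x$ or $y$. We set
\[
B=\ell c-2\ell(\ell-1)+1 .
\]
Expression~\eqref{eq:unselected} is a sum of squares. Taking $y_j=u_j$ to be a vertex of positive degree shows that $c\ge2\ell$, so $B$ is positive.

\medskip\noindent\emph{Selected columns.}
Let $v_j\in V$ be nearest to $y_j$, so that $(v-y_j)^2\ge4$ for every vertex $v\ne v_j$. For such a $v$, consider its adjacency pair in the selected column of $P_{ij}$. If either point uses the horizontal line, the pair contributes at least $4$. Otherwise it contributes $2(x_i-Cu_i)^2+2e_{u_iv}$. In both cases it contributes at least $2e_{u_iv}$. So the selected column of $P_{ij}$ contributes at least
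\begin{equation}\label{eq:selected}
2\deg(u_i)-2e_{u_iv_j}.
\end{equation}
Equality holds if $x_i=Cu_i$ and $y_j=v_j$, because then the pair at height $v_j$ and the steering pair, if present, contribute nothing.

\medskip\noindent\emph{Correctness.}
Sum~\eqref{eq:unselected} over $j$ and~\eqref{eq:selected} over $i,j$. The degrees cancel, and we obtain
\begin{equation}\label{eq:total}
\Phi(x,y)\ \ge\ \ell c+2N\sum_{j\in[\ell]}(y_j-u_j)^2-2\sum_{i,j\in[\ell]}e_{u_iv_j},
\end{equation}
with equality if $x_i=Cu_i$ and $y_i=u_i$ for all $i$.

If $u_1,\dots,u_\ell$ form a clique, this choice of $x$ and $y$ gives $\Phi(x,y)=\ell c-2\ell(\ell-1)=B-1$.

Suppose now that $G$ has no clique of size $\ell$, and let $x,y$ be arbitrary. If $v_j\ne u_j$ for some $j$, then $(y_j-u_j)^2\ge4$. As $N\ge\ell^2$, inequality~\eqref{eq:total} gives $\Phi(x,y)\ge\ell c+8N-2\ell^2\ge\ell c\ge B+1$. Otherwise, the last sum in~\eqref{eq:total} counts the ordered pairs $(i,j)$ with $u_iu_j\in E$. There are fewer than $\ell(\ell-1)$ of these, as $u_1,\dots,u_\ell$ are not pairwise adjacent. So again $\Phi(x,y)\ge B+1$.
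\end{proof}

\section{Conclusion}

We have derived the W[1]-hardness of \LC and its ETH lower bound from inequality~\eqref{eq:total}, with guard points supplying the passage from axis-parallel to arbitrary lines. The lower bound matches the $|S|^{\Oh(k)}$-time algorithm of~\cite{BFG} up to a constant factor in the exponent.

Two questions are left untouched. First, what is the best possible constant in that exponent? Second, can a mean be steered in a similar way in planar $k$-means, whose parameterized complexity is listed as open in~\cite{BFG}? Our construction does not carry over directly, since it relies on each line crossing $\ell$ others.

\end{document}
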